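\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\widetilde G}
\newcommand{\T}{\widetilde T}
\newcommand{\cut}{\mathit{Cut}}
\newcommand{\load}{\mathit{Load}}
\newcommand{\Cl}{\mathcal G}
\newcommand{\Ent}{\mathrm H}

\title{\bfseries Tight Bounds on Hub Labels\\ in Graphs of Small Skeleton Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hub labeling gives each node of a network a set of hubs, so that any two nodes share a hub on their shortest path. Kosowski and Viennot (SODA 2017) introduced the skeleton dimension $k$ of a network and showed that $O(k\log\log k\log D)$ hubs per node suffice, where $D$ is the weighted diameter.

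We determine the optimal bound in terms of $k$, $D$, and the number of nodes $n$. For all $n\ge k\ge 20$ and $D\ge 2$, it is
\[
\Theta\left(\min\left\{\sqrt{kn},\ \frac{k\log D}{\log_k(k+\log_n D)}\right\}\right),
\]
both for the largest and for the average hub set. Thus the factor $\log\log k$ can always be removed, and a further saving is possible when $D$ is very large. On the other hand, $\log D$ cannot be replaced by $\log n$: some graphs of constant skeleton dimension need $\Theta(\sqrt n)$ hubs per node. For $D\ge n^{\Omega(1)}$, our labels have asymptotically optimal bit length among all distance labeling schemes.
\end{abstract}

\section{Introduction}

Distance queries in road networks can be answered from a small amount of data stored at the two queried nodes. The standard method is \emph{hub labeling}~\cite{CHKZ,GPPR}. Each node $u$ of a graph $G=(V,E)$ stores its distances to a set $S(u)\subseteq V$. For every pair $u,v$, the set $S(u)\cap S(v)$ is required to meet a shortest $uv$-path, so that
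\[
d(u,v)=\min_{z\in S(u)\cap S(v)} d(u,z)+d(z,v).
\]
Both the space and the query time are governed by the sizes of the hub sets.

Abraham et al.~\cite{AFGW} explained the small hub sets of road networks through a parameter called highway dimension. Kosowski and Viennot~\cite{KV} proposed the \emph{skeleton dimension} $k$, which is at most the geometric version of highway dimension, can be much smaller, and is computable in polynomial time. Informally, remove the last third of every shortest path starting at a given node. What remains is a tree, and $k$ bounds the number of its branches at any one distance from the root.

For graphs of diameter $D$, the labeling of~\cite{KV} has hub sets of average size $O(k\log D)$ and of maximum size $O(k\log\log k\log D)$. To our knowledge, these bounds have not been improved since. They raise two questions. The first is whether the gap between the average and the maximum is real. The second is how the hub sets really depend on $D$, which in a weighted graph may be exponential in $n$. We answer both.

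\subsection{Results and Organization of the Paper}

The paper is devoted to showing that the optimal hub set size is $\Theta(\Phi)$, where
\begin{equation}\label{eq:phi}
\Phi=\Phi(n,k,D):=\min\left\{\sqrt{kn},\ \frac{k\log D}{b}\right\},
\qquad b:=\log_k\left(k+\frac{\log D}{\log n}\right)\ge 1 .
\end{equation}

Section~\ref{sec:branching} records the properties of skeletons which we need. In Section~\ref{sec:windows}, we give a new randomized rule for choosing a hub inside a prescribed part of each shortest path. It yields hub sets of size $O(k\log D)$ at \emph{every} node (Theorem~\ref{thm:basic}). More precisely, node $u$ receives $O(\hat k(u)+\log n)$ hubs, where $\hat k(u)$ is its integrated skeleton dimension. The corresponding bound in~\cite[Corollary~4]{KV} is $O(\log n+\hat k(u)(\log\log n+\log\log D))$.

In Section~\ref{sec:large}, we go below $k\log D$ by moving hubs away from the middle of their paths. This gives hub sets of size $O(\Phi)$ (Theorem~\ref{thm:upper}). In particular, $O(\sqrt{kn})$ hubs per node suffice whatever the edge lengths are.

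In Section~\ref{sec:lower}, we prove a matching lower bound of $\Omega(\Phi)$ for all $n\ge k\ge20$ and $D\ge2$, which holds even for the average hub set size (Theorem~\ref{thm:main}). So $k\log D$ is the right answer when $n\ge k\log^2D$ and $\log D\le k^{O(1)}\log n$. For a constant $k\ge 20$, the answer is $\Theta(\log n)$ when $D=n^{\Theta(1)}$, it is $\Theta(\log^2n/\log\log n)$ when $D=n^{\log n}$, and it is $\Theta(\sqrt n)$ when $D$ is unrestricted. The same graphs show that every distance labeling scheme, whether or not it uses hubs, needs $\Omega(\Phi\log D)$ bits. This is tight for $D\ge n^{\Omega(1)}$.

Finally, in Section~\ref{sec:preserving} we consider $\delta$-preserving labelings of arbitrary unweighted graphs, which only have to handle distances of at least $\delta$. We obtain hub sets of maximum size $O(n/\delta+\log n)$, which is optimal for $\delta\le n/\log n$. In~\cite[Theorem~2]{KV}, the optimal size is reached for $\delta\le\sqrt n/(\ln n\ln\ln n)$, and the general bound is $O(\log\delta+(n/\delta)\log\log\delta)$.

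\subsection{Other Related Work}

\paragraph{Skeleton dimension.}
Gupta, Kosowski, and Viennot~\cite{GKV} obtained smaller distance oracles for graphs of low skeleton dimension by allowing three hops instead of two. Their oracles are centralized and are not labelings. Blum~\cite{Blum} compared skeleton dimension with classical parameters, and constructed graphs of constant skeleton dimension and treewidth $\Omega(\sqrt n)$. His construction sends most shortest paths along one auxiliary path, and the backbone in Section~\ref{sec:lower} plays a similar role.

\paragraph{Hub labelings.}
For highway dimension $h$, hub sets of size $O(h\log D)$ exist~\cite{AFGW}. White~\cite{White} proved a lower bound of $\Omega(h\log D)$ on graphs with sufficiently many nodes, using a family due to Milosavljevi\'c~\cite{Milo}. As in that proof, we add up the contributions of many nested scales. Our bound for general schemes is an entropy version of the argument of Gavoille et al.~\cite{GPPR} for weighted trees. Bounded degree alone gives no polynomial saving, since it may require $n/2^{O(\sqrt{\log n})}$ hubs per node~\cite{KUV}. Approximation algorithms for the best labeling of a given graph appear in~\cite{CHKZ,AMO}.

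\paragraph{Sampling and scales.}
The idea of choosing hubs from central subpaths by shared randomness comes from~\cite{KV}, where the hub is the edge of least random priority. The same rule is known for strings as winnowing~\cite{SWA}. Sampling first and then repairing the paths that were missed is used by Alstrup et al.~\cite{ADKP} for $\delta$-preserving labelings, a notion introduced in~\cite{BCE}. In Section~\ref{sec:large} we use the fact that a ball can double in cardinality at only $O(\log n)$ scales, which is a standard way of handling large aspect ratios (see e.g.~\cite{KLMN}).

\subsection{Notation and Parameters}

Graphs are connected and undirected, with edge lengths at least $1$. As in~\cite{KV}, any two nodes $u,v$ are joined by a unique shortest path $P_{uv}$, of length $d(u,v)$. The ball $B(u,r)$ is the set of nodes at distance at most $r$ from $u$. We write $\log$ for the binary logarithm.

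The \emph{geometric realization} $\G$ is obtained by viewing each edge as a segment of its length. We speak of \emph{points} of $\G$, reserving the word \emph{node} for elements of $V$. For a union of segments $A\subseteq\G$, we denote its total length by $|A|$. Let $T_u$ be the shortest-path tree of $u$ and $\T_u\subseteq\G$ its realization. The \emph{depth} of a point of $\T_u$ is its distance from $u$, and its \emph{reach} is the distance to its furthest descendant.

The \emph{skeleton} $T_u^*$ consists of the points whose reach is at least half their depth. Equivalently, it is the union over all $v$ of the first two thirds of $P_{uv}$. Let $\cut_r(T_u^*)$ be the set of its points at depth $r$. The \emph{skeleton dimension} of $G$ is $\max_{u\in V}\max_{r>0}|\cut_r(T_u^*)|$. The \emph{integrated skeleton dimension} of $u$ is
\[
\hat k(u):=\int_{1/4}^\infty\frac{|\cut_r(T_u^*)|}{r}\,dr .
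\]
For integer lengths, this is at most twice the discrete sum used in~\cite{KV}.

For integers $n\ge k\ge2$ and $D\ge2$, let $\Cl(n,k,D)$ be the class of graphs with integer lengths and unique shortest paths which have at most $n$ nodes, skeleton dimension at most $k$, and diameter at most $D$. Our upper bounds on hub set size never use integrality, so they also apply when ties are broken by perturbing the lengths. All hidden constants are absolute.

\section{Branching of Shortest-Path Trees}\label{sec:branching}

Let $G\in\Cl(n,k,D)$. For a node $u$ and $r>0$, consider the paths $P_{uz}$ with $d(u,z)\ge3r/2$. On each of them take the first node at distance at least $r$ from $u$, and let $E_u(r)$ be the set of these \emph{exit nodes}. The exit node of a path is determined by its point at depth $r$, which lies in $T_u^*$. Hence
\begin{equation}\label{eq:exit}
|E_u(r)|\le k .
\end{equation}
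The next lemma is a variant of the doubling and threshold arguments of~\cite[Sections 2.3 and 6]{KV}.

\begin{lemma}\label{lem:branch}
For every node $u$, radius $R>0$, and integer $t\ge0$, there is a set $Y$ of at most $(k+1)^t$ nodes such that, for every $z\in B(u,R)$, the path $P_{uz}$ contains some $y\in Y$ with $d(y,z)\le(3/4)^tR$. Consequently, $\log|V|=O(\log k\log D)$.
\end{lemma}
\begin{proof}
For $t=0$ take $Y=\{u\}$. For $t=1$ take $Y=\{u\}\cup E_u(R/2)$. Indeed, if $d(u,z)\le3R/4$ then $y=u$ works, and otherwise $P_{uz}$ has an exit node $y$ with $d(y,z)\le R/2$. To pass from $t$ to $t+1$, apply the case $t=1$ to every $y\in Y$ with radius $(3/4)^tR$, noting that $P_{yz}\subseteq P_{uz}$. If $R=D$ and $(3/4)^tD<1$, then $Y=V$, which gives the last claim.
\end{proof}

\section{Hub Labeling using Shrinking Windows}\label{sec:windows}

A \emph{window} for a pair of nodes $\{u,v\}$ is a subpath $I_{uv}$ of $P_{uv}$ of positive length, whose ends may lie inside edges. Suppose that some of the pairs have been given one window each. Let $A_u(w)$ be the union of the windows of length $w$ of the pairs containing $u$. The \emph{load} of $u$ is
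\[
\load(u):=\sum_w\frac{|A_u(w)|}{w}.
\]
We show that these pairs can be served with $O(\load(u)+\log n)$ hubs at every node $u$. All our upper bounds then follow by choosing suitable windows.

\subsection{Construction of the Hub Sets}

For every window length $w$ and every \emph{level} $j\ge0$, let $\Pi_{w,j}$ be a Poisson point process on $\G$ with intensity $4^j/w$ per unit of length. All these processes are independent. Put $g_j:=2^{-j}w/24$.

For a window $I$ of length $w$, let $I^0:=I$, and obtain $I^{j+1}$ from $I^j$ by removing a length of $3g_j$ at each end. Since $\sum_j3g_j=w/4$, we always have $|I^j|\ge w/2$. Take the least $j$ for which $I^j$ meets $\Pi_{w,j}$, and let $\eta(I)$ be a point of $I^j\cap\Pi_{w,j}$, say the first one in a fixed ordering of $\G$. Almost surely, such a $j$ exists and $\eta(I)$ is interior to an edge. Every edge has one endpoint designated in advance. For each window $I_{uv}$, we put the designated endpoint of the edge containing $\eta(I_{uv})$ into both $S(u)$ and $S(v)$. Finally, we put $u$ into $S(u)$.

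\paragraph{Proof of Correctness.}
The edge containing $\eta(I_{uv})$ belongs to $P_{uv}$. So $S(u)\cap S(v)$ meets $P_{uv}$ for every pair which has a window.

\paragraph{Running time.}
Level $j$ only has to be generated on the windows which are still unresolved. A window reaches level $j\ge1$ with probability at most $\exp(-4^{j-1}/2)$, and then contains $4^j$ points of this level in expectation. So $O(n^2)$ points are generated in expectation, and the construction takes an expected polynomial number of arithmetic operations.

\subsection{Concentration Bounds on Hub Set Size}

The reason for shrinking the windows is the following. A point of level $j+1$ can be used by $u$ only if a stretch just \emph{below} it in $\T_u$ was missed by level $j$. Stretches below different points of the same depth are disjoint. Hence a single unlucky stretch near the root does not penalize all the branches which grow out of it.

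\begin{lemma}\label{lem:mgf}
There is an absolute constant $c_0$ with the following property. Fix $u$ and $w$, and let $X$ be the number of distinct points $\eta(I_{uv})$ over the windows $I_{uv}$ of length $w$. Then
\[
\E\, e^{X/20}\le\exp\bigl(c_0|A_u(w)|/w\bigr).
\]
\end{lemma}
\begin{proof}
Write $A=A_u(w)$ and $\Pi_j=\Pi_{w,j}$. All the windows under consideration are descending paths of $\T_u$. The number of points chosen at level $0$ is at most $X_0:=|\Pi_0\cap A|$. This is a Poisson variable of mean $|A|/w$, so $\E\,e^{X_0/10}\le\exp(|A|/w)$.

Now fix $j\ge0$, and put $g=g_j$ and $t=4^jg/w=2^j/24$. A \emph{grid point} is a point of $\T_u$ whose depth is a multiple of $g$. A \emph{link} is the upper half of a descending path of length $2g$ which is contained in $A$ and starts at a grid point. Distinct links have distinct lower ends, so their lower halves have disjoint interiors. There are thus at most $|A|/g$ links.

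Call a grid point $y$ \emph{open} if some link starting at $y$ contains no point of $\Pi_j$. If $c_y$ links start at $y$, then $y$ is open with probability at most $c_ye^{-t}$. These events are independent for different $y$, because links starting at different grid points have disjoint interiors.

Let $U$ be the set of points of $\T_u$ which have an open descendant (possibly themselves) within distance $g$. Put $X_{j+1}:=|\Pi_{j+1}\cap U|$. We claim that every point $x=\eta(I)$ chosen at level $j+1$ is counted by $X_{j+1}$. Indeed, $I^j$ contains no point of $\Pi_j$, and it extends at least $3g$ below $x$. The first grid point of $I$ at or below $x$ is therefore open, and so $x\in U$.

If $o$ grid points are open, then $|U|\le go$. Given $\Pi_j$, the variable $X_{j+1}$ is thus Poisson with mean at most $4to$. Since $e^{1/10}-1\le1/8$, we obtain
\[
\E\,e^{X_{j+1}/10}\le\E\,e^{to/2}\le\prod_y\bigl(1+c_ye^{-t}e^{t/2}\bigr)
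\le\exp\left(e^{-t/2}\frac{|A|}{g}\right)
=\exp\left(24\cdot2^je^{-2^j/48}\,\frac{|A|}{w}\right).
\]
We have $X\le\sum_{j\ge0}X_j$, and $X_j$ depends only on $\Pi_{j-1}$ and $\Pi_j$. So the variables $X_j$ with even $j$ are independent, and so are those with odd $j$. By the Cauchy--Schwarz inequality,
\[
\E\,e^{X/20}\le\prod_{j\ge0}\bigl(\E\,e^{X_j/10}\bigr)^{1/2}.
\]
The claim follows with $c_0=1+\sum_{j\ge0}24\cdot2^je^{-2^j/48}<\infty$.
\end{proof}

\begin{proposition}\label{pro:windows}
In a graph with at most $n$ nodes, with probability at least $1-1/n$, every node $u$ satisfies
\[
|S(u)|\le1+20c_0\load(u)+40\ln n .
\]
\end{proposition}
\begin{proof}
Different window lengths use independent processes, so Lemma~\ref{lem:mgf} gives $\E\,e^{(|S(u)|-1)/20}\le e^{c_0\load(u)}$. By Markov's inequality, the bound fails at $u$ with probability at most $n^{-2}$. A union bound completes the proof.
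\end{proof}

\subsection{Central Windows}

For a pair at distance $d=d(u,v)$, let $w$ be the power of two with $d/6<w\le d/3$. Note that $w\ge1/4$. The \emph{central window} of the pair is the subpath of length $w$ centered at the midpoint of $P_{uv}$. It lies in the middle third of the path, and hence in both $T_u^*$ and $T_v^*$. Since $3w\le d<6w$, its points have depth between $w$ and $7w/2$ in both trees. So, for central windows,
\begin{equation}\label{eq:central}
\frac{|A_u(w)|}{w}\le\frac1w\int_w^{7w/2}|\cut_r(T_u^*)|\,dr\le\frac{5k}2 .
\end{equation}

\begin{theorem}\label{thm:basic}
Every $G\in\Cl(n,k,D)$ has a hub labeling in which every node $u$ satisfies
\[
|S(u)|=O(\hat k(u)+\log|V|)=O(k\log D).
\]
\end{theorem}
\begin{proof}
Give every pair its central window. The sum of $1/w$ over the powers of two $w\ge2r/7$ is at most $7/r$. Summing the first inequality of~\eqref{eq:central} over $w$ therefore gives $\load(u)\le7\hat k(u)$. We apply Proposition~\ref{pro:windows}. For the second bound, we have $\hat k(u)\le k\ln(4D)$, and $\log|V|=O(k\log D)$ by Lemma~\ref{lem:branch}.
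\end{proof}

\section{Smaller Hub Sets for Large Diameter}\label{sec:large}

When there are many more distance scales than $\log n$, the balls around a node hardly grow at most scales. We exploit this in two ways, one for each term of~\eqref{eq:phi}. Throughout the section, $G\in\Cl(n,k,D)$.

\subsection{Grouping Scales}

\begin{proposition}\label{pro:group}
$G$ has a hub labeling with hub sets of maximum size $O(k\log D/b)$.
\end{proposition}
\begin{proof}
If $b<18$, we use Theorem~\ref{thm:basic}. Otherwise, put $\beta=\lfloor b/18\rfloor\ge b/36$.

Consider a pair at distance $d$, and name its nodes $u,v$ so that $|B(v,d/3)|\le|B(u,d/3)|$. We call $u$ the \emph{heavy} end and $v$ the \emph{light} end. The \emph{scale} of the pair is the integer $i\ge-2$ with $2^i\le d/3<2^{i+1}$. Put $w=2^{\beta\lfloor i/\beta\rfloor}$, so that $3w\le d<3\cdot2^\beta w$. The window of the pair consists of the points of $P_{uv}$ at distance between $w$ and $2w$ from the heavy end. We bound separately the load which a node receives in each of its two roles.

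\emph{Heavy end.} The windows of length $w$ for which $u$ is the heavy end lie in $T_u^*$, between depths $w$ and $2w$. Their union has length at most $kw$. There are at most $3+(\log D)/\beta$ values of $w$, so these windows contribute at most $k(3+(\log D)/\beta)$ to the load.

\emph{Light end.} Let $v$ be the light end of a pair $\{u,v\}$ of scale $i$. The balls $B(u,d/3)$ and $B(v,d/3)$ are disjoint and contained in $B(v,2^{i+3})$, so
\[
|B(v,2^{i+3})|\ge2|B(v,2^i)| .
\]
This holds for at most $\log n$ values of $i$ in each residue class modulo $3$. Hence $v$ is a light end at no more than $3\log n$ scales.

Fix such a scale, and with it $w$. Apply Lemma~\ref{lem:branch} to $v$ with $R=3\cdot2^\beta w$ and $t=7\beta$, noting that $(3/4)^tR\le w$. For each pair in question, $P_{vu}$ contains some $y\in Y$ with $d(y,u)\le w$. The window then lies on $P_{vy}$, which has length at most $R$. So this scale contributes at most
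\[
|Y|\,R/w\le3\cdot2^\beta(k+1)^{7\beta}\le k^{17\beta}.
\]

Altogether, every load is at most $k(3+(\log D)/\beta)+3k^{17\beta}\log n$. Since $k\le k^b/2$, the definition of $b$ gives $k^{18\beta}\le k^b\le2\log D/\log n$. It follows that $\beta\le2\log D$ and that $k^{17\beta}\log n\le2(\log D)/k^\beta\le2(\log D)/\beta$. Thus all loads, and also $\log n$, are $O(k\log D/\beta)$. Proposition~\ref{pro:windows} completes the proof.
\end{proof}

\subsection{A Bound Independent of the Diameter}

\begin{proposition}\label{pro:sqrt}
$G$ has a hub labeling with hub sets of maximum size $O(\sqrt{kn})$.
\end{proposition}
\begin{proof}
Let $q=\lceil\sqrt{kn}\,\rceil$. We may assume that $|V|\ge q$, as otherwise we take $S(u)=V$. The \emph{marks} of a node $u$ are the radii
\[
r_u(j):=\min\{r:|B(u,r)|\ge jq\},\qquad 1\le j\le|V|/q .
\]
Put $u$ into $S(u)$ for all $u$. We treat a pair at distance $d$ according to the first of the following cases which applies.

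\emph{Case 1: $d<r_u(1)$ for one of the ends $u$.} We use the other end as the hub. This adds fewer than $q$ hubs to each set.

\emph{Case 2: both ends have a mark in $[d/6,6d]$.} We give the pair its central window. If $\rho$ is such a mark, then the window length lies in $(\rho/36,2\rho]$, which contains at most $7$ powers of two. By~\eqref{eq:central}, every load is $O(kn/q)$. By Proposition~\ref{pro:windows}, this case adds $O(kn/q+\log n)$ hubs to each set.

\emph{Case 3: one end $u$ has no mark in $[d/6,6d]$.} We call $u$ the \emph{inner} end and the other node $v$ the \emph{outer} end, choosing arbitrarily if both qualify. Since $r_u(1)\le d$, node $u$ has a largest mark $\rho<d/6$. By the definition of marks,
\begin{equation}\label{eq:annulus}
|B(u,\rho)|\ge q\qquad\text{and}\qquad|B(u,6d)\setminus B(u,\rho)|<q .
\end{equation}
As the hub we take the first node $z$ of $P_{uv}$ with $d(u,z)\ge4\rho$. Since $d>6\rho$, we have $z\in E_u(4\rho)$. By~\eqref{eq:exit}, a node receives at most $kn/q$ hubs as an inner end.

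It remains to count the hubs which a fixed node $v$ receives as an outer end. Among its inner partners, let $u_0$ be one with the smallest value of $\rho$, and denote its parameters by $\rho_0$ and $d_0$. Let $u$ be any inner partner of $v$, with parameters $\rho$ and $d$, and with hub $z$.

We claim that $B(u,\rho)$ and $B(u_0,\rho_0)$ intersect. If $d_0\le d$, then $B(u_0,\rho_0)\subseteq B(u,d+d_0+\rho_0)\subseteq B(u,6d)$. This ball has at least $q$ nodes, so by~\eqref{eq:annulus} one of them lies in $B(u,\rho)$. The case $d\le d_0$ is symmetric.

Hence $d(u,u_0)\le\rho+\rho_0\le2\rho<d/3$, and so $d_0>2d/3$. We obtain
\[
d(u_0,z)\ge4\rho-2\rho>\rho_0\qquad\text{and}\qquad d(u_0,z)\le d/3+d<2d_0 .
\]
Thus all hubs received by $v$ as an outer end lie in the single set $B(u_0,6d_0)\setminus B(u_0,\rho_0)$, which has fewer than $q$ nodes.

In total, every hub set has size $O(q+kn/q+\log n)=O(\sqrt{kn})$.
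\end{proof}

Taking the better of the two labelings, we obtain the upper bound.

\begin{theorem}\label{thm:upper}
For all $n\ge k\ge2$ and $D\ge2$, every graph in $\Cl(n,k,D)$ has a hub labeling in which all hub sets have size $O(\Phi(n,k,D))$. It can be found in expected polynomial time.\qed
\end{theorem}

\section{Matching Lower Bounds}\label{sec:lower}

We first build a gadget with $N$ sources and $N$ targets, in which every source--target pair forces a hub of its own. We then nest copies of the gadget at different scales. Fix integers $a\ge2$, $M\ge1$, and $W\ge1$, and put
\[
N=aM,\qquad\tau=1+\lceil\log_aM\rceil\le M,\qquad Z=M(\tau+1).
\]
The parameter $W$ is needed only for the bound on general labeling schemes.

\subsection{The Gadget}

\paragraph{Core.}
The core is a directed acyclic graph on levels $0,\dots,Z-1$. The levels are grouped into $M$ blocks of $\tau+1$ consecutive levels, and all arcs point to higher levels.
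\begin{itemize}
\item There are $N$ disjoint \emph{rays}. A ray is a directed path with one node on the first level of each block. Its first node is a \emph{source}.
\item Each block contains $a$ disjoint \emph{in-trees}. For $i=1,\dots,\tau$, an in-tree has $\lceil N/a^i\rceil$ nodes on the $i$-th level after the first level of the block. Its single node for $i=\tau$ is a \emph{target}. Each of its other nodes has one arc to the next level of the same in-tree.
\item Each of the $N$ ray nodes of a block has one \emph{private arc} to the lowest level of each in-tree of this block.
\end{itemize}
The arcs are distributed so that every in-tree node has in-degree at most $a$. There are $N$ sources and $N$ targets, jointly called \emph{terminals}. Any two core nodes are joined by at most one directed path. The directed path from a source $s$ to a target $t$ consists of a part of the ray of $s$, a private arc used by no other such pair, and a part of the in-tree of $t$.

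Each level has at most $aM$ nodes. We give each node $x$ of level $z$ an integer \emph{position} $p(x)\in[8^zM,\,8^zM+M)$, with at most $a$ nodes per position.

\paragraph{Backbone and lengths.}
The gadget depends on an integer \emph{unit} $\lambda\ge ZW$. For every occupied position we add a \emph{backbone} node with this position. Consecutive backbone nodes are joined by an edge whose length is $\lambda$ times the difference of their positions. Each core node is joined to the backbone node of its position by a \emph{leg} of length $\lambda$. The backbone and the legs form a spanning tree $K$. The first backbone node is called the \emph{root}.

Each arc $x\to y$ becomes an undirected edge of length $\lambda(p(y)-p(x))+\pi$. The \emph{penalty} $\pi$ is an arbitrary element of $\{1,\dots,W\}$ for a private arc, and is $1$ for all other arcs. The penalties along a directed path add up to less than $\lambda$.

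An in-tree has at most $2M+\tau\le3M$ nodes. So the core has at most $4NM$ nodes, and the gadget has at most $8NM$. All edges have length at least $\lambda$. Using $K$, the diameter is at most $\lambda(2+2\cdot8^{Z-1}M)\le16^Z\lambda$.

\begin{lemma}\label{lem:paths}
Shortest paths in the gadget are unique. The shortest path between two nodes is the directed path of the core joining them if there is one, and their path in $K$ otherwise.
\end{lemma}
\begin{proof}
Let $x\ne y$ with $p(x)\le p(y)$. The \emph{excess} of a simple path from $x$ to $y$ is its length minus $\lambda(p(y)-p(x))$. Each leg contributes $\lambda$ to the excess, and each arc contributes its penalty. In addition, a step which decreases the position by $\Delta$ contributes $2\lambda\Delta$.

Let $c$ be the number of core nodes among $x,y$. The path in $K$ has excess $c\lambda$. Any other path which meets the backbone uses at least $c$ legs and at least one arc, so its excess is greater than $c\lambda$. A path avoiding the backbone exists only if $c=2$. Its excess is less than $\lambda$ if it is directed from $x$ to $y$, and greater than $2\lambda$ otherwise.
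\end{proof}

The following bound on the skeletons leaves some slack, which is needed for nesting.

\begin{lemma}\label{lem:width}
Let $u$ be a node of the gadget and $r>0$. At most $5a$ points of $\T_u$ at depth $r$ have reach at least $r/2-\lambda$ or lie on the path from $u$ to the root of the gadget.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:paths}, a shortest path from $u$ stays in $K$, or follows arcs forward only, or follows arcs backward only. The path to the root stays in $K$. We count the points on each kind of path.

\emph{Paths in $K$.} If $u$ is a core node and $r\le\lambda$, there is one point at depth $r$. Otherwise, at most two such points lie on the backbone, and the others lie on legs attached to backbone nodes with depth in $[r-\lambda,r)$. There are at most two such backbone nodes, since backbone edges have length at least $\lambda$. This gives at most $2a+2$ points.

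\emph{Forward paths.} If $u$ is an in-tree node, these lie on a single path. If $u$ is a ray node, they consist of its ray and of $a$ branches in each block. A node $y$ reached in this way has depth in $[\lambda(p(y)-p(u)),\,\lambda(p(y)-p(u)+1))$. So the branches of a block end at a smaller depth than the ray node of the next block, and there are at most $a+1$ points at depth $r$.

\emph{Backward paths.} Let the first arc of such a path lead from $u$ back to $x$, and let $z\ge1$ be the level of $u$. Put $p=p(u)\ge8$. Then $p(x)+1\le2\cdot8^{z-1}M\le p/4$. So the first arc has length greater than $3\lambda p/4$, and every backward continuation from $x$ has length less than $\lambda(p(x)+1)\le\lambda p/4$. A point at or below $x$, of depth $r$, thus has reach less than
\[
\lambda p/4\le3\lambda p/8-\lambda<r/2-\lambda .
\]
Only points on arcs entering $u$ remain. There is at most one such arc if $u$ is a ray node, and there are at most $a$ if $u$ is an in-tree node.

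The total is at most $(2a+2)+(a+2)\le5a$.
\end{proof}

\subsection{Nesting the Gadgets}

Put $\lambda_i=ZW(4\cdot16^Z)^i$. Let $G_0$ be a path on $M$ nodes with edges of length $\lambda_0$, rooted at one end. For $i\ge1$, the graph $G_i$ consists of a gadget with unit $\lambda_i$ and of $2N$ copies of $G_{i-1}$, one for each terminal. The root of each copy is identified with its terminal, and the root of $G_i$ is the root of the gadget. The penalties may be chosen independently in all gadgets.

Thus $G_m$ is made of \emph{pieces} glued at cut nodes: $(2N)^{m-i}$ gadgets of \emph{rank} $i$ for $1\le i\le m$, and $(2N)^m$ paths of rank $0$. Its lengths are integers and its shortest paths are unique.

\begin{lemma}\label{lem:nested}
For $m\ge1$, the graph $G_m$ has at most $7M(2N)^m$ nodes, diameter at most $2^{11mZ}W$, and skeleton dimension at most $10a$.
\end{lemma}
\begin{proof}
The number of nodes is at most $M(2N)^m+8NM\sum_{j<m}(2N)^j\le7M(2N)^m$. A piece of rank $i$ has diameter at most $\lambda_{i+1}/4$. By induction,
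\begin{equation}\label{eq:radius}
\text{every node of $G_i$ is at distance less than $\lambda_{i+1}/2$ from its root.}
\end{equation}
So $G_m$ has diameter less than $\lambda_{m+1}$, and $\log(\lambda_{m+1}/W)=\log Z+(m+1)(4Z+2)\le11mZ$.

Fix a node $u$. Let $\Gamma_i$ be the piece of least rank containing $u$, and let $\Gamma_{i+1},\dots,\Gamma_m$ be the pieces above it, indexed by rank. Let $u_j$ be the node of $\Gamma_j$ closest to $u$.

A point of $\T_u$ outside these pieces lies in a copy of $G_{j-1}$ attached to a terminal of some $\Gamma_j$ other than $u_j$. Its depth is at least $\lambda_j$, and its reach is less than $\lambda_j/2$ by~\eqref{eq:radius}. So $T_u^*$ is contained in $\Gamma_i\cup\dots\cup\Gamma_m$.

The points of $\T_u$ in $\Gamma_j$ have depth less than $\lambda_{j+1}$. Those in $\Gamma_{j'}$ for $j'\ge j+2$ have depth at least $\lambda_{j+1}$, because their paths cross $\Gamma_{j+1}$. Hence at most two pieces meet $\cut_r(T_u^*)$, for any $r$. It suffices to show that each of them contributes at most $5a$ points.

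A piece of rank $0$ contributes at most two. Let $\Gamma_j$ be a gadget and put $r'=r-d(u,u_j)$. We may assume that $r'>0$. Let $x\in\cut_r(T_u^*)$ be a point of $\Gamma_j$ which is not on the path from $u_j$ to the root of $\Gamma_j$. All descendants of $x$ lie in $\Gamma_j$ or in the copies of $G_{j-1}$ attached to it. By~\eqref{eq:radius}, the reach of $x$ in the shortest-path tree of $u_j$ within $\Gamma_j$ is at least $r/2-\lambda_j\ge r'/2-\lambda_j$. The claim follows from Lemma~\ref{lem:width}, applied to $u_j$ and $r'$.
\end{proof}

\subsection{Bounding Label Size from Below}

\begin{lemma}\label{lem:hublower}
Every hub labeling of $G_m$ has average hub set size at least $mN/14$.
\end{lemma}
\begin{proof}
Fix a gadget $\Gamma$ of rank $i$. The \emph{territory} of a terminal of $\Gamma$ consists of its ray or in-tree, together with the copy of $G_{i-1}$ attached to it. The $2N$ territories are disjoint. Each attached copy has $\mu=M(2N)^{i-1}$ nodes in pieces of rank $0$. We number these from $1$ to $\mu$.

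Take a source $s$, a target $t$, and an index $c\le\mu$. Consider the $c$-th node of the copy at $s$ and the $c$-th node of the copy at $t$. By Lemma~\ref{lem:paths}, their common hub $z$ lies in the territory of $s$ or in that of $t$. Let $x$ be that one of the two nodes whose territory does not contain $z$. We charge $(\Gamma,s,t,c)$ to the incidence $z\in S(x)$.

No incidence is charged twice. Indeed, $\Gamma$ is the top gadget of the smallest copy of some $G_j$ containing both $x$ and $z$. The territories of $x$ and $z$ then identify $s$ and $t$, and $x$ identifies $c$. Therefore
\[
\sum_x|S(x)|\ge\sum_{i=1}^m(2N)^{m-i}\,N^2\,M(2N)^{i-1}=\frac{mN}2\,M(2N)^m .
\]
We conclude by the bound on the number of nodes in Lemma~\ref{lem:nested}.
\end{proof}

A \emph{distance labeling scheme} of length $\ell$ for a class of graphs assigns a string of $\ell$ bits to every node of every graph in the class. A single decoder, which depends only on the class, must recover $d(u,v)$ from the strings of $u$ and $v$.

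\begin{lemma}\label{lem:bitlower}
Every distance labeling scheme for the graphs $G_m$, over all choices of penalties, has length at least $(mN/2)\log W$.
\end{lemma}
\begin{proof}
Choose the penalties of the private arcs independently and uniformly. Let $R_i$ be the tuple of those in gadgets of rank $i$, and let $R_{>i}=(R_{i+1},\dots,R_m)$. The entropy of $R_i$ is $\Ent(R_i)=(2N)^{m-i}N^2\log W$.

The root of a piece of rank $0$ is addressed by a word $e_m\cdots e_1$, where $e_i$ is the terminal taken in the gadget of rank $i$. For a word $\omega$ of length $i$, let $L_\omega$ be the tuple of labels of the $(2N)^{m-i}$ such roots whose address ends in $\omega$. Define
\[
\phi_i:=(2N)^{-(m-i)}\max_{|\omega|=i}\Ent(L_\omega\mid R_{>i}).
\]
Then $\phi_0\ge0$, and $\phi_m$ is at most the length of the scheme.

Let $\omega$ have length $i-1$. We claim that $L_\omega$ determines $R_i$. Consider two addresses $\omega's\omega$ and $\omega't\omega$, where $s$ is a source and $t$ is a target. In gadgets of rank below $i$, the path between the two nodes goes from a terminal to the root, so it stays in $K$. Its length is thus a fixed constant plus the penalty of the private arc of $(s,t)$ in the gadget addressed by $\omega'$. This proves the claim.

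The tuple $L_\omega$ is made of the $2N$ tuples $L_{e\omega}$. By subadditivity and the chain rule,
\[
\sum_e\Ent(L_{e\omega}\mid R_{>i})\ge\Ent(L_\omega\mid R_{>i})=\Ent(R_i)+\Ent(L_\omega\mid R_{>i-1}).
\]
Choosing $\omega$ to maximize the last term and dividing by $(2N)^{m-i+1}$, we get $\phi_i\ge(N/2)\log W+\phi_{i-1}$. The lemma follows by summing over $i$.
\end{proof}

\subsection{Combining Bounds}

It remains to fit the parameters of $G_m$ to $n$, $k$, and $D$. This gives the main result of the paper.

\begin{theorem}\label{thm:main}
Let $n\ge k\ge20$ and $D\ge2$ be integers, and let $\Phi$ be given by~\eqref{eq:phi}.
\begin{itemize}
\item[(i)] Every graph in $\Cl(n,k,D)$ has a hub labeling with hub sets of maximum size $O(\Phi)$.
\item[(ii)] In some graph in $\Cl(n,k,D)$, every hub labeling has hub sets of average size $\Omega(\Phi)$.
\item[(iii)] For $D\ge4$, the least length of a distance labeling scheme for $\Cl(n,k,D)$ is $\Omega(\Phi\log D)$ and $O(\Phi\log(nD))$. In particular, it is $\Theta(\Phi\log D)$ when $D\ge n^{\Omega(1)}$.
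\end{itemize}
\end{theorem}
\begin{proof}
Claim (i) is Theorem~\ref{thm:upper}. Storing a name and a distance for each hub gives the upper bound in (iii). For the lower bounds, put
\[
L=\log D,\qquad W=\lfloor\sqrt D\rfloor,\qquad Q=k^b=k+\frac L{\log n},\qquad f=\frac\Phi k=\min\left\{\sqrt{n/k},\,\frac Lb\right\}.
\]
Note that $\log W\ge L/4$ when $D\ge4$.

Suppose first that $f<300$. A clique on $k$ nodes with lengths in $\{W,\dots,2W-1\}$ belongs to $\Cl(n,k,D)$, and each of its edges is a unique shortest path. For every edge, one end is a hub of the other, so the average hub set size is at least $(k-1)/2$. The $k$ labels of any scheme determine all $\binom k2$ lengths, so they have at least $\frac{k-1}2\log W$ bits each. Both lower bounds follow.

Now let $f\ge300$, and set
\[
a=\lfloor k/10\rfloor,\qquad g=\lfloor f/300\rfloor,\qquad M=\min\{g,\lfloor Q^2\rfloor\},\qquad m=\lfloor g/M\rfloor .
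\]
Then $g/2\le mM\le g$, and so $mN=amM=\Omega(\Phi)$. By Lemmas~\ref{lem:hublower} and~\ref{lem:bitlower}, it suffices to check that $G_m\in\Cl(n,k,D)$. We use Lemma~\ref{lem:nested}. The skeleton dimension is at most $10a\le k$.

\emph{Diameter.} Since $a\ge2$, we have $k\le10a+9\le a^5$. Hence $\log_aM\le5\log_kQ^2=10b$, and $Z\le M(3+10b)\le13bM$. It follows that $11mZ\le143bg\le L/2$, so the diameter is at most $\sqrt D\cdot W\le D$.

\emph{Number of nodes.} If $m=1$, there are at most $14aM^2\le2k(f/300)^2\le n$ nodes. If $m\ge2$, then $M=\lfloor Q^2\rfloor\ge Q^2/2$. Using $L\le Q\log n$, we get
\[
m\le\frac{2g}{Q^2}\le\frac{L}{150Q^2}\le\frac{\log n}{150Q}.
\]
The number of nodes is then at most $7M(2aM)^m\le Q^{3(m+1)}\le Q^{5m}\le n$.
\end{proof}

\section{An Application to \texorpdfstring{$\delta$}{delta}-preserving Distance Labeling}\label{sec:preserving}

Proposition~\ref{pro:windows} does not involve skeleton dimension. It only requires that $P_{uv}=P_{vu}$ and that the chosen paths from each node form a tree. In an unweighted graph, we can ensure this by breaking ties with a small perturbation of the lengths.

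\begin{theorem}\label{thm:preserving}
For every integer $\delta\ge1$, every unweighted graph on $n$ nodes has hub sets of maximum size $O(n/\delta+\log n)$ which serve all pairs at distance at least $\delta$.
\end{theorem}
\begin{proof}
Give each such pair an arbitrary subpath of $P_{uv}$ of length $\delta$ as its window. Then $A_u(\delta)\subseteq\T_u$, so $\load(u)\le(n-1)/\delta$. We apply Proposition~\ref{pro:windows}.
\end{proof}

This is optimal for $\delta\le n/\log n$. To recall why, take a clique on $\lfloor n/(\delta+1)\rfloor$ nodes and attach a path of length $\delta$ to each of them. For any two of these paths, the far end of one must have a hub on the other. So some hub set has size $\Omega(n/\delta)$.

\section{Conclusion}

We have determined, up to a constant factor, the hub set size which skeleton dimension guarantees, for every number of nodes and every diameter. The maximum and the average obey the same bound. The dependence on $D$ is unavoidable, but it weakens as $D$ grows and stops when the hub sets reach size $\sqrt{kn}$.

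We made no attempt to optimize constants, and the lower bound is proved only for $k\ge20$. Some threshold is needed, since graphs of skeleton dimension at most $2$ are paths and cycles. Two smaller gaps also remain. For $D=n^{o(1)}$, our bounds on the bit length of labels differ by a factor of $\log n/\log D$, which is the cost of naming the hubs. For $\delta>n/\log n$, we do not know whether the term $\log n$ in Theorem~\ref{thm:preserving} can be removed.

\end{document}
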